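\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{cite}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{Pr}}
\newcommand{\Out}{\mathsf{O}}
\renewcommand{\vec}[1]{\bm{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{A short proof of the macrodiversity and SNR gains of non-coherent joint transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miretti, Caire, and Sta\'nczak showed that non-coherent joint transmission with phase diversity attains full macrodiversity and unbounded SNR gains over an intermittent block fading channel, and they determined its rates under worst-case timing offsets. This study gives a shorter, self-contained proof. It rests on one fact: the function $\log(1+P|z|^2)$ has a positive Laplacian, so the phase-averaged rate increases with the amplitude of every link. Applied to single transmitters, this fact gives the macrodiversity gain and the worst-case delays. Applied to clusters of transmitters, it also gives the unbounded SNR gain, with no central limit theorem or moment estimate. One use of Chebyshev's inequality then covers all variants of phase diversity.
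\end{abstract}

\section{Introduction}
A mmWave/sub-THz receiver can be protected from blockage by sending it the same codeword from several access points. Without phase synchronization, however, the copies may cancel each other. It is therefore not obvious that an additional transmitter helps, or that joint transmission does as well as selecting one non-blocked link.

\subsection{Summary of prior studies}
These questions were answered by Miretti, Caire, and Sta\'nczak \cite{mcs}. Their main result is stated as a chain of propositions with three parts.
\begin{itemize}[leftmargin=*]
\item The ergodic rate of non-coherent joint transmission is at least that of transmitter selection, and it grows strictly and without bound with the number of transmitters \cite[Props.~3, 4]{mcs}.
\item With phase diversity \cite{dammann}, the instantaneous rate concentrates on a function of the blockage state, and the asymptotic outage rate is again at least the rate of selection \cite[Props.~5, 6, Cor.~2]{mcs}. Concentration persists under an Alamouti layer \cite{alamouti}, \cite[Prop.~7]{mcs}.
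\item With unknown delays, concentration still holds, and the worst-case rates have explicit expressions \cite[Props.~10--12]{mcs}.
\end{itemize}
We know of no other proof of this result. Related work includes the monotonicity results of \cite{hoesli}, which concern the line-of-sight component of Gaussian fading, and the estimates of \cite{rtv} for the Mahler measure of a linear form, which is the high-SNR counterpart of the rate studied here.

\subsection{Limitations of prior studies}
The proof in \cite{mcs} uses a different tool for each property. For monotonicity, a phase average is evaluated from a tabulated integral, and the resulting radical is differentiated in a step that is only sketched. Unboundedness is a separate argument, based on the central limit theorem and the continuous mapping theorem. Blockages are then included through summation by parts and a comparison of binomial tails. Concentration is proved three times, twice by the law of large numbers and once by Hoeffding's inequality.

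\subsection{Contributions of this study}
We prove all three parts, assuming no result of \cite{mcs}. There are two main simplifications. First, the phase average need not be evaluated, because its monotonicity is decided by the sign of a Laplacian. Second, unboundedness follows from this monotonicity. A cluster of transmitters behaves as one transmitter with a random amplitude, so joint transmission is at least as good as selecting the strongest cluster. Among many clusters, one is likely to be roughly phase aligned. Two smaller savings come from comparing networks of different sizes on one probability space, and from merging the three concentration arguments.

The growth of circular means of subharmonic functions is classical \cite[Sec.~2.6]{ransford}, and we include its one-line proof. From \cite{mcs} we keep the conditioning on the blockage state, the staircase argument for outage rates, the minimization over delays subcarrier by subcarrier, and the passage to a Riemann integral.

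\subsection{Outline and notation}
Section~\ref{sec:model} gives the model and the monotonicity property. Section~\ref{sec:schemes} proves the first two parts of the result, and Section~\ref{sec:time} proves the third. The remarks contain additions on which no proof depends.

Vectors are boldface, $\vec{1}_i$ is the all-ones vector of length $i$, and $j^2=-1$. Logarithms are natural, and another base only rescales the rates. The outage rate of an instantaneous rate $X\geq 0$ is denoted by $\Out[X]:=\sup_{r\in\mathbb{R}}r\,\P(X\geq r)$.

\section{Intermittent block fading channels}
\label{sec:model}

\subsection{Channel model}
Within a fading block, the model of \cite{mcs} reads
\begin{equation*}
y=\sum_{l=1}^L\beta_le^{j\theta_l}x_l+z,\qquad z\sim\mathcal{CN}(0,1),
\end{equation*}
with power $P>0$ per transmitter. Here $\beta_l\in\{0,1\}$ equals zero with probability $p_B<1$, each $\theta_l$ is uniform on $[0,2\pi)$, and all these variables are independent. We define them for every $l\geq 1$, and set
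\begin{equation*}
\alpha=\alpha_L:=\sum_{l=1}^L\beta_l,\quad h:=\sum_{l=1}^L\beta_le^{j\theta_l},\quad S_i:=\sum_{l=1}^ie^{j\theta_l}.
\end{equation*}
Given $\alpha=i$, the coefficient $h$ has the law of $S_i$. As in \cite{mcs}, each scheme is assessed by its usual Gaussian-input rate expression. The baseline is transmitter selection, whose rate is $(1-p_B^L)\log(1+P)$.

\subsection{The phase-averaged rate}
Let $f(z):=\log(1+P|z|^2)$. For a complex vector $\vec{a}$ of any length, define
\begin{equation*}
F(\vec{a}):=\E\left[f\left(\textstyle\sum_la_le^{j\theta_l}\right)\right].
\end{equation*}
Since the phases are i.i.d.\ and uniform, $F$ depends only on the moduli $|a_l|$, and it is unchanged when entries are permuted or zero entries are deleted.

\begin{proposition}\label{prop:F}
$F(\vec{a})$ is strictly increasing in each $|a_l|$.
\end{proposition}
\begin{proof}
The function $f$ is smooth on the plane. With $s=|z|$, its Laplacian is
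\begin{equation*}
\Delta f=\frac{1}{s}\frac{d}{ds}\left(\frac{2Ps^2}{1+Ps^2}\right)=\frac{4P}{(1+Ps^2)^2}>0.
\end{equation*}
The derivative in $r$ of the mean of $f$ over a circle of radius $r$ is the outward flux of $\nabla f$ divided by $2\pi r$. Thus, by the divergence theorem, $(\forall x\in\mathbb{C})$ $(\forall r>0)$
\begin{equation*}
\frac{d}{dr}\E[f(x+re^{j\theta_l})]=\frac{1}{2\pi r}\iint_{|z-x|<r}\Delta f>0.
\end{equation*}
For every $x$, the mean is therefore strictly increasing in $r\geq0$. Now average over $x=\sum_{m\neq l}a_me^{j\theta_m}$, which is independent of $\theta_l$.
\end{proof}

Setting all entries but a largest one to zero shows that joint transmission is never worse than selection.
\begin{corollary}\label{cor:selection}
$F(\vec{a})\geq\log(1+P\max_l|a_l|^2)$.
\end{corollary}

\section{Transmission schemes}
\label{sec:schemes}

\subsection{Non-coherent joint transmission}
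When all transmitters send the same symbol, $i$ non-blocked links give the mean rate $\bar{R}(i):=\E[f(S_i)]=F(\vec{1}_i)$. The ergodic rate is
\begin{equation*}
R(L):=\E[f(h)]=\E[\bar{R}(\alpha_L)].
\end{equation*}
The next statement is \cite[Props.~3, 4]{mcs}.

\begin{proposition}\label{prop:ncjt}
The sequence $\{\bar{R}(i)\}_{i\geq0}$ increases strictly to infinity. So does $\{R(L)\}_{L\geq1}$, and $(\forall L\geq1)$
\begin{equation*}
R(L)\geq(1-p_B^L)\log(1+P).
\end{equation*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ncjt}.
\end{proof}

\begin{remark}
The proof in \cite{mcs} also yields the by-product $\liminf_i\bar{R}(i)/\log(1+iP)\geq e^{-1}$. The fourth moment method \cite{berger} improves on it; see \cite{wunder} for similar reverse Jensen bounds. Only $2i^2-i$ terms in the expansion of $|S_i|^4$ have nonzero mean, so $W:=|S_i|^2/i$ satisfies $\E[W]=1$ and $\E[W^2]\leq2$. The logarithm is concave and increasing, and $\min(W,1)\geq W-W^2/4$. Hence $(\forall i\geq1)$
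\begin{equation*}
\bar{R}(i)\geq\E[\min(W,1)]\log(1+iP)\geq\tfrac12\log(1+iP).
\end{equation*}
In particular, $R(L)$ is at least half of $\E[\log(1+\alpha P)]$, the ergodic capacity found in \cite[Prop.~1]{mcs}.
\end{remark}

\subsection{Phase diversity and space-time coding}
With phase diversity, transmitter $l$ rotates the $k$th symbol of each frame of $K$ symbols by $\phi_{l,k}$. These phases are i.i.d., uniform, and independent of the channel. The instantaneous rate is
\begin{equation*}
X:=\frac1K\sum_{k=0}^{K-1}f(h[k]),\quad h[k]:=\sum_{l=1}^L\beta_le^{j(\theta_l+\phi_{l,k})}.
\end{equation*}
For even $L$, split $h[k]=h'[k]+h''[k]$ and $\alpha=\alpha'+\alpha''$ into the sums over $l\leq L/2$ and $l>L/2$. An Alamouti code across the two halves has the instantaneous rate
\begin{equation*}
X_{\mathrm{A}}:=\frac1K\sum_{k=0}^{K-1}\log\left(1+P|h'[k]|^2+P|h''[k]|^2\right).
\end{equation*}
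Let $\bar{R}(i_1,i_2):=\E[\log(1+P|S_{i_1}|^2+P|\tilde{S}_{i_2}|^2)]$, where $\{\tilde{S}_i\}$ is an independent copy of $\{S_i\}$, and let $B:=\log(1+L^2P)$. The next statement contains \cite[Props.~5--7, Cor.~2]{mcs}.

\begin{proposition}\label{prop:div}
For every $\epsilon>0$, both
\begin{equation*}
\P(|X-\bar{R}(\alpha)|\geq\epsilon)\quad\text{and}\quad\P(|X_{\mathrm{A}}-\bar{R}(\alpha',\alpha'')|\geq\epsilon)
\end{equation*}
are at most $B^2/(K\epsilon^2)$, and hence vanish as $K\to\infty$. The asymptotic outage rate satisfies
\begin{align*}
\Out[\bar{R}(\alpha)]&=\max_{1\leq i\leq L}\P(\alpha\geq i)\bar{R}(i)\\
&\geq(1-p_B^L)\log(1+P).
\end{align*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:div}.
\end{proof}

\begin{remark}
The outage rates themselves converge. Both $X$ and $Y:=\bar{R}(\alpha)$ lie in $[0,B]$, and $(\forall r\in[0,B])$
\begin{align*}
r\,\P(X\geq r)&\leq r\,\P(Y\geq r-\epsilon)+B^3/(K\epsilon^2)\\
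&\leq\Out[Y]+\epsilon+B^3/(K\epsilon^2).
\end{align*}
The same holds with $X$ and $Y$ exchanged. Choosing $\epsilon=BK^{-1/3}$ gives $|\Out[X]-\Out[Y]|\leq2BK^{-1/3}$.
\end{remark}

\section{Coarse time synchronization}
\label{sec:time}
Now let transmitter $l$ have an unknown delay $\tau_l=d_l+\delta_l\in[0,\tau_{\max}]$, with $d_l$ an integer and $\delta_l\in[0,1)$. In the OFDM model of \cite{mcs}, with $K$ subcarriers and a fixed cyclic prefix length $D\geq\lceil\tau_{\max}\rceil+1$, its gain on subcarrier $k$ is
\begin{align*}
H_l[k]&:=\beta_le^{j\theta_l}e^{-j2\pi kd_l/K}G_l[k],\\
G_l[k]&:=1-\delta_l+\delta_le^{-j2\pi k/K}.
\end{align*}
The instantaneous rate with phase diversity, and its conditional mean given $\vec{\beta}$, are
\begin{align*}
X_{\vec{\tau}}&:=\frac{1}{K+D}\sum_{k=0}^{K-1}f\left(\textstyle\sum_{l=1}^LH_l[k]e^{j\phi_{l,k}}\right),\\
Y_{\vec{\tau}}&:=\frac{1}{K+D}\sum_{k=0}^{K-1}F(\beta_1G_1[k],\ldots,\beta_LG_L[k]).
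\end{align*}
The conditional mean is the same without phase diversity. The worst-case ergodic rate and asymptotic outage rate are
\begin{equation*}
R:=\inf_{\vec{\tau}}\E[Y_{\vec{\tau}}],\qquad\bar{R}_{\mathrm{out}}:=\inf_{\vec{\tau}}\Out[Y_{\vec{\tau}}],
\end{equation*}
where $\vec{\tau}$ ranges over $[0,\tau_{\max}]^L$. To evaluate them, we put $\delta:=\min(\tau_{\max},1/2)$ and
\begin{align*}
g(t)&:=1-4\delta(1-\delta)\sin^2(\pi t),\\
\rho_K(i)&:=\frac{1}{K+D}\sum_{k=0}^{K-1}\E\left[\log\left(1+g(k/K)P|S_i|^2\right)\right],\\
\Lambda(s)&:=2\log\frac{\sqrt{1+s}+\sqrt{1+(1-2\delta)^2s}}{2}.
\end{align*}

\begin{proposition}\label{prop:time}
The following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $(\forall\vec{\tau})$ $(\forall\epsilon>0)$ $\P(|X_{\vec{\tau}}-Y_{\vec{\tau}}|\geq\epsilon)\leq B^2/(K\epsilon^2)$.
\item $R=\E[\rho_K(\alpha)]$ and $\bar{R}_{\mathrm{out}}=\max_{1\leq i\leq L}\P(\alpha\geq i)\rho_K(i)$.
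\item As $K\to\infty$, these two rates converge to the same expressions with $\rho_K(i)$ replaced by $\E[\Lambda(P|S_i|^2)]$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:time}.
\end{proof}

For $\tau_{\max}\geq1/2$, we have $g(t)=\frac12(1+\cos(2\pi t))$ and
\begin{equation*}
\Lambda(s)=\log\left(1+\frac{s}{4}+\frac{\sqrt{1+s}-1}{2}\right),
\end{equation*}
so Proposition~\ref{prop:time} gives exactly \cite[Props.~10--12]{mcs}. The formulas there tacitly require a delay of half a sample to be admissible. For $\tau_{\max}<1/2$ they are lower bounds, and Proposition~\ref{prop:time} supplies the exact values.

\begin{remark}
The proof of (ii) and (iii) is unchanged if $F(\vec{a})$ is replaced by $\log(1+P\|\vec{a}\|^2)$ and $|S_i|^2$ by $i$. This gives the benchmark rates of vector-valued codes in \cite[Props.~8, 9]{mcs}.
\end{remark}

\section{Conclusion}
Once phases are averaged, strengthening any link increases the rate. This single property accounts for the advantage of non-coherent joint transmission over selection, for its unbounded SNR gain, and for its worst-case delays. Phase diversity carries out the averaging within each frame, which transfers the guarantees to the outage regime.

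\appendix
\subsection{Proof of Proposition~\ref{prop:ncjt}}
\label{app:ncjt}
By Proposition~\ref{prop:F},
\begin{equation*}
\bar{R}(i)=F(\vec{1}_i,0)<F(\vec{1}_i,1)=\bar{R}(i+1).
\end{equation*}

For unboundedness, split $S_{Mn}=A_1+\cdots+A_M$ into $M$ clusters of $n$ terms each. Rotating each cluster by its own independent uniform phase does not change the joint law of the $A_m$. Averaging over these rotations first, and then using Corollary~\ref{cor:selection}, we get
\begin{align*}
\bar{R}(Mn)&=\E[F(A_1,\ldots,A_M)]\\
&\geq\E\left[\log\left(1+P\max_m|A_m|^2\right)\right]\\
&\geq\left(1-(1-3^{-n})^M\right)\log(1+Pn^2/4).
\end{align*}
The last step holds because each cluster, independently with probability $3^{-n}$, has $\cos\theta_l\geq1/2$ for all its terms, in which case $|A_m|\geq n/2$. Letting $M\to\infty$ and then $n\to\infty$ shows that $\bar{R}$ is unbounded.

The claims on $R(L)=\E[\bar{R}(\alpha_L)]$ now follow by taking expectations. We have $\bar{R}(\alpha_{L+1})\geq\bar{R}(\alpha_L)$, strictly when $\beta_{L+1}=1$, so $R(L+1)>R(L)$. Since $\alpha_L\uparrow\infty$ almost surely, monotone convergence gives $R(L)\to\infty$. Finally, $\bar{R}(\alpha_L)$ is nonnegative, and it is at least $\bar{R}(1)=\log(1+P)$ with probability $1-p_B^L$. \hfill$\square$

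\subsection{Proof of Proposition~\ref{prop:div}}
\label{app:div}
One estimate serves for all schemes. Write $\vec{\phi}_k:=(\phi_{1,k},\ldots,\phi_{L,k})$, and add phases modulo $2\pi$.

\begin{lemma}\label{lem:cheb}
Let $r_0,\ldots,r_{K-1}$ be measurable functions from $\{0,1\}^L\times[0,2\pi)^L$ to $[0,B]$, and let
\begin{equation*}
Z_k:=r_k(\vec{\beta},\vec{\theta}+\vec{\phi}_k)-\E[r_k(\vec{\beta},\vec{\theta})\mid\vec{\beta}].
\end{equation*}
Then $(\forall\epsilon>0)$ $\P(|\sum_kZ_k|\geq K\epsilon)\leq B^2/(K\epsilon^2)$.
\end{lemma}
\begin{proof}
Whatever the value of $(\vec{\beta},\vec{\theta})$, the vectors $\vec{\theta}+\vec{\phi}_k$ are i.i.d.\ and uniform. Given $\vec{\beta}$, the $Z_k$ are therefore independent and centered, with $|Z_k|\leq B$. Thus $\E[(\sum_kZ_k)^2]\leq KB^2$, and Chebyshev's inequality applies.
\end{proof}

The summands of $X$ and $X_{\mathrm{A}}$ are functions of $(\vec{\beta},\vec{\theta}+\vec{\phi}_k)$ with values in $[0,B]$. Their conditional means given $\vec{\beta}$ are $\bar{R}(\alpha)$ and $\bar{R}(\alpha',\alpha'')$, so Lemma~\ref{lem:cheb} gives both probability bounds.

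Next, let $0=\rho(0)<\rho(1)<\cdots<\rho(L)$. For $r\in(\rho(i-1),\rho(i)]$ we have $\P(\rho(\alpha)\geq r)=\P(\alpha\geq i)$, so the right endpoint is the best $r$ in this interval. No $r$ outside $(0,\rho(L)]$ gives a positive value. Hence
\begin{equation}\label{eq:stair}
\Out[\rho(\alpha)]=\max_{1\leq i\leq L}\P(\alpha\geq i)\rho(i).
\end{equation}
Take $\rho=\bar{R}$. The term $i=1$ is the stated lower bound. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:time}}
\label{app:time}
Part (i) is Lemma~\ref{lem:cheb}, because $|G_l[k]|\leq1$ and $K+D\geq K$.

For (ii), expanding the square gives
\begin{equation*}
|G_l[k]|^2=1-4\delta_l(1-\delta_l)\sin^2(\pi k/K)\geq g(k/K),
\end{equation*}
with equality for all $l$ and $k$ at the admissible point $\vec{\tau}=\delta\vec{1}_L$. By Proposition~\ref{prop:F}, $Y_{\vec{\tau}}\geq Y_{\delta\vec{1}_L}=\rho_K(\alpha)$ in every blockage state, so this point attains both infima. Again by Proposition~\ref{prop:F}, each summand of $\rho_K(i)$ is nondecreasing in $i$, and the one with $k=0$ is strictly increasing. Thus \eqref{eq:stair} applies with $\rho=\rho_K$.

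For (iii), it suffices to find the limit of $\rho_K(i)$ for each of the finitely many $i$. Up to the factor $K/(K+D)\to1$, it is a Riemann sum of a continuous function, so
\begin{equation*}
\rho_K(i)\to\E\left[\int_0^1\log\left(1+g(t)P|S_i|^2\right)dt\right].
\end{equation*}
For $s\geq0$, put $u:=\sqrt{1+s}$, $v:=\sqrt{1+(1-2\delta)^2s}$, and $w:=(u-v)/(u+v)\in[0,1)$. Then
\begin{align*}
1+g(t)s&=u^2-(u^2-v^2)\sin^2(\pi t)\\
&=\left(\frac{u+v}{2}\right)^2\left|1+we^{j2\pi t}\right|^2.
\end{align*}
The uniformly convergent series
\begin{equation*}
\log|1+we^{j2\pi t}|=-\sum_{n\geq1}\frac{(-w)^n}{n}\cos(2\pi nt)
\end{equation*}
integrates to zero over $[0,1]$. Therefore $\int_0^1\log(1+g(t)s)\,dt=2\log\frac{u+v}{2}=\Lambda(s)$. \hfill$\square$

\end{document}
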